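\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\la}{\lambda}
\newcommand{\s}{\sigma}
\newcommand{\ve}{\varepsilon}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\Prob}{\mathrm{Prob}}
\newcommand{\ip}[2]{\langle #1,\,#2\rangle}
\newcommand{\head}[2]{\begin{center}{\bf #2}\end{center}%
\setcounter{equation}{0}\renewcommand{\theequation}{#1.\arabic{equation}}}
\newcommand{\subhead}[1]{\begin{center}{\bf #1}\end{center}}
\newcommand{\thm}[1]{\medskip\noindent{\bf Theorem #1}.}
\begin{document}

\begin{center}{\large\bf A Short Proof of the Painlev\'e V Representation for\\[1ex]
Longest Monotone Subsequences in Random Words}\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}{\bf Abstract}\end{center}
Tracy and Widom expressed the generating functions for the lengths of the
longest weakly increasing and strictly decreasing subsequences of a random word
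through solutions of Painlev\'e V. We give a short elementary proof. The
Cauchy-Binet formula turns the generating function into a Hankel determinant for
the Laguerre weight on a half-line. Three integrations by parts and two
differentiations of an inner product then show that the Painlev\'e equation is
the identity $(u^2-v^2)^2=(u^2+v^2)^2-4u^2v^2$, where $u$ and $v$ are the
endpoint values of two consecutive orthonormal functions. We also prove the
accompanying Toeplitz, Laguerre and limit theorems.

\head{1}{I. Introduction}

Painlev\'e equations entered the study of monotone subsequences by way of
determinants. Gessel \cite{gessel} found a Toeplitz determinant which counts
permutations with no long increasing subsequence. Baik, Deift and Johansson
\cite{bdj} worked out its asymptotics and arrived at the Painlev\'e II
distribution of random matrix theory. For words over a fixed alphabet, Tracy and
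Widom \cite{tw} discovered that a Painlev\'e equation holds exactly, before any
limit is taken. Our purpose is to show how little is needed to prove this.

Choose one of the $k^N$ words of length $N$ in the letters $1,\dots,k$ uniformly
at random. Let $\ell^I_N$ be the greatest length of a weakly increasing
subsequence and $\ell^D_N$ the greatest length of a strictly decreasing one. For
$n,k\ge1$ put
\[
G_I(n;k,t)=\sum_{N\ge0}\Prob(\ell^I_N\le n)\,\frac{t^N}{N!},\qquad
G_D(n;k,t)=\sum_{N\ge0}\Prob(\ell^D_N\le n)\,\frac{t^N}{N!}.
\]
(For $n=0$ both are equal to 1.) We write $T_n(f)$ for the $n\times n$ matrix
$(f_{i-j})$, where the $f_m$ are the Laurent coefficients of $f$ in $0<|z|<1$,
and we set $\Delta(x)=\prod_{i<j}(x_i-x_j)$. The following are the four theorems
of \cite{tw}, with their original numbers. The main one is Theorem~2.

\thm{1} $G_I(n;k,kt)=\det T_n(f_I)$ and $G_D(n;k,kt)=\det T_n(f_D)$, where
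\[
f_I(z)=e^{t/z}(1+z)^k,\qquad f_D(z)=e^{t/z}(1-z)^{-k}.
\]

\thm{2} Let $G=G_I$ and $\nu=n$, or let $G=G_D$ and $\nu=-n$. Then for $t\ge0$
\begin{equation}
e^{-kt}\,G(n;k,kt)=\exp\left(-\int_0^t\frac{\s(y)}{y}\,dy\right),\label{rep}
\end{equation}
where $\s$ satisfies the Jimbo-Miwa-Okamoto form \cite{jm} of Painlev\'e V,
\begin{equation}
(t\s'')^2=\bigl\{\s-t\s'-2(\s')^2+(2k+\nu)\s'\bigr\}^2
-4(\s')^2(\s'-k)(\s'-k-\nu),\label{pv}
\end{equation}
and the boundary condition
\begin{equation}
\s(t)=\gamma\,t^{n+1}+O(t^{n+2}),\qquad
n!\,\gamma=\binom{n+k}{n+1}\ \text{for }G_I,\quad
n!\,\gamma=\binom{k}{n+1}\ \text{for }G_D.\label{bc}
\end{equation}
If $\gamma\ne0$ there is only one such solution analytic at $0$. If $\gamma=0$
then $\s=0$.\footnote{In \cite{tw} the equation for $G_D$ is described as the
result of changing the signs of $k$ and $t$ in the equation for $G_I$. That
substitution gives (\ref{pv}) with $\nu=-n$.}

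\thm{3} For $t\ge0$ we have
$e^{-kt}G_I(n;k,kt)=\Prob(\la_{\min}\ge t)$. Here $\la_{\min}$ is the smallest
eigenvalue in the $k\times k$ Laguerre ensemble, whose eigenvalue density on
$(0,\infty)^k$ is proportional to $\Delta(x)^2\prod x_j^ne^{-x_j}$.

\thm{4} Let $\Z$ be the hyperplane $\sum x_j=0$ in $\mathbb{R}^k$ and $\Z_s$ the
part of it where $\max x_j\le s$. Then
\[
\lim_{N\to\infty}\Prob\left(\frac{\ell^I_N-N/k}{\sqrt{2N/k}}\le s\right)
=\frac{\int_{\Z_s}\Delta(x)^2e^{-\sum x_j^2}\,dx}
{\int_{\Z}\Delta(x)^2e^{-\sum x_j^2}\,dx},
\]
the distribution function of the largest eigenvalue in the traceless $k\times k$
Gaussian Unitary Ensemble.\medskip

Several proofs of Theorem 2 are known. The original one derives a large system
of recursion and differentiation formulas for inner products involving
$T_n(f_I)^{-1}$. Elimination gives a third-order equation, which is integrated
by a result of Cosgrove. Adler and van Moerbeke \cite{avm} obtain a third-order
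equation from the Toda hierarchy and Virasoro constraints. Its, Tracy and Widom
\cite{itw2} use a Riemann-Hilbert problem, and Forrester and Witte \cite{fw} use
Okamoto's theory of $\tau$-functions.

One can also begin with Theorem 3, which in its Toeplitz form is due to
Forrester \cite{forrester} (see also \cite{fh}), and then derive the equation
for the Laguerre ensemble. That equation was first found in \cite{tw94} by
operator theory. The most elementary derivation we know of, and the closest to
ours, is by Basor and Chen \cite{bc}. They construct ladder operators for the
polynomials orthogonal with respect to a Laguerre weight with a jump, prove two
compatibility conditions, and deduce a third by telescoping. They then expand
these conditions in partial fractions and combine the relations among the
residues. Forrester and Ormerod \cite{fo} compare this method with the
isomonodromic one.

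We take the Laguerre route and use the same polynomials. The identities
(\ref{A})--(\ref{D}) below all occur, in other notation, in \cite{bc}. So do the
two differentiations we perform and the last step of subtracting one square from
another. What we remove is the whole construction in between: there are no
ladder operators, compatibility conditions or difference equations. The
identities that came from that construction are obtained instead by integrating
by parts, in the manner of Freud \cite{freud}. The key one, (\ref{D}), takes a
single integration by parts of the square of the Christoffel-Darboux kernel at
the endpoint. We have not seen this argument elsewhere.

Section II proves Theorems 1 and 3, each by one use of the Cauchy-Binet formula,
and reduces $G_D$ to $G_I$. The proof of Theorem 1 is Gessel's. Section III
proves Theorem 2. Section IV, included for completeness, proves Theorem~4 by
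what is in substance the argument of Johansson \cite{johansson} and of Its,
Tracy and Widom \cite{itw1}. We quote only textbook results, and nothing from
\cite{tw} or \cite{bc} is assumed.

\head{2}{II. The generating functions as determinants}

\subhead{1. Words and tableaux}

The facts in this subsection are standard; see \cite{fulton} and
\cite[Chap.~7]{stanley}. For a partition $\la$, denote its size by $|\la|$ and
its conjugate by $\la'$. Let $f^\la=f^{\la'}$ be the number of standard tableaux
of shape $\la$. Let $d_\la(k)$ be the number of semistandard tableaux of shape
$\la$ with entries at most $k$; it is zero if $\la$ has more than $k$ rows.

The Robinson-Schensted-Knuth correspondence gives each word of length $N$ a shape
$\la$ with $|\la|=N$. Exactly $d_\la(k)f^\la$ words have shape $\la$, and for
these $\ell^I_N=\la_1$ and $\ell^D_N=\la_1'$. Thus
\begin{equation}
G_I(n;k,kt)=\sum_{\la_1\le n}d_\la(k)\,\frac{f^\la\,t^{|\la|}}{|\la|!},\qquad
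G_D(n;k,kt)=\sum_{\la'_1\le n}d_\la(k)\,\frac{f^\la\,t^{|\la|}}{|\la|!}.
\label{rsk}
\end{equation}

Put $\ve_r=t^r/r!$ for $r\ge0$ and $\ve_r=0$ for $r<0$. The Jacobi-Trudi
formulas say that if $\la$ has at most $m$ rows then, with determinants of order
$m$,
\begin{equation}
\det(\ve_{\la_i-i+j})=\frac{f^\la\,t^{|\la|}}{|\la|!},\qquad
\det(c_{\la_i-i+j})=
\begin{cases}
d_\la(k)&\text{if }\sum c_rz^r=(1-z)^{-k},\\
d_{\la'}(k)&\text{if }\sum c_rz^r=(1+z)^{k}.
\end{cases}\label{jt}
\end{equation}
The formulas of Weyl and Frobenius say that if $\la$ has at most $k$ rows and
$l_i=\la_i+k-i$ for $1\le i\le k$, then
\begin{equation}
d_\la(k)=\frac{\Delta(l)}{0!\,1!\cdots(k-1)!},\qquad
f^\la=\frac{|\la|!\,\Delta(l)}{l_1!\cdots l_k!}.\label{wf}
\end{equation}

\subhead{2. The Toeplitz determinants}

For either choice of the $c_r$ in (\ref{jt}), the symbol
$f(z)=e^{t/z}\sum c_rz^r$ has
\[
f_{i-j}=\sum_{m\ge-n}c_{m+i}\,\ve_{m+j}\qquad(1\le i,j\le n),
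\]
and the series converges absolutely. The Cauchy-Binet formula expands
$\det T_n(f)$ as a sum over $m_1>\dots>m_n\ge-n$. These sequences are exactly
$m_r=\la_r-r$, where $\la$ has at most $n$ rows. Hence
\[
\det T_n(f)=\sum_{\la_1'\le n}\det(c_{\la_r-r+i})\,\det(\ve_{\la_r-r+j}).
\]
By (\ref{jt}) this is the second sum in (\ref{rsk}) when $f=f_D$. When $f=f_I$
it is the first sum, with $\la$ replaced by $\la'$. This proves Theorem 1.

\subhead{3. The Laguerre ensemble}

Let
\[
H(t)=\det\left(\int_t^\infty x^{i+j+n}e^{-x}\,dx\right)_{i,j=0}^{k-1}.
\]
By Heine's formula \cite[\S2.2]{szego}, the integral of
$\Delta(x)^2\prod x_j^ne^{-x_j}$ over $(t,\infty)^k$ is $k!\,H(t)$. So
$\Prob(\la_{\min}\ge t)=H(t)/H(0)$.

Row operations allow us to replace the factor $x^i$ by $(x-t)^i$. With $x=y+t$,
the $i,j$ entry becomes
\[
e^{-t}\int_0^\infty y^i(y+t)^{n+j}e^{-y}\,dy
=e^{-t}\,(n+j)!\sum_{m=0}^{n+k-1}\frac{(m+i)!}{m!}\;\ve_{n+j-m}.
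\]
Apply the Cauchy-Binet formula again. The sum is over
$0\le m_1<\dots<m_k\le n+k-1$. These sequences are exactly $m_r=n+r-1-\la_r$,
where $\la$ has at most $k$ rows and $\la_1\le n$. Since $(m+i)!/m!$ is a monic
polynomial in $m$ of degree $i$, the first minor is the Vandermonde determinant
\[
\prod_{r<s}(m_s-m_r)=\Delta(l)=0!\,1!\cdots(k-1)!\;d_\la(k).
\]
The second minor is $\det(\ve_{\la_r-r+j+1})=f^\la t^{|\la|}/|\la|!$. Comparison
with (\ref{rsk}) shows that $H(t)$ is a constant multiple of
$e^{-kt}G_I(n;k,kt)$. Setting $t=0$ determines the constant, and we have
\begin{equation}
e^{-kt}\,G_I(n;k,kt)=H(t)/H(0).\label{GH}
\end{equation}
This proves Theorem 3.

\subhead{4. Reduction of the decreasing case}

If $k\le n$ then $\ell^D_N\le n$ for every word, so $G_D(n;k,kt)=e^{kt}$. For
$k>n$ we claim that\footnote{This is an instance of Kummer's transformation for
the confluent hypergeometric function of matrix argument; see
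\cite[Chap.~13]{loggas}. Together with (\ref{GH}) it gives $G_D$ a Laguerre
interpretation as well.}
\begin{equation}
e^{-kt}\,G_D(n;k,kt)=e^{-(k-n)t}\,G_I\bigl(n;k-n,(k-n)t\bigr).\label{kummer}
\end{equation}
Reversing the columns of $T_n(f)$ gives the Hankel matrix
\[
\left(\frac1{2\pi\sqrt{-1}}\oint\zeta^{i+j}\,W(\zeta)\,d\zeta\right)_{i,j=0}^{n-1},
\qquad W(\zeta)=\zeta^{-n}f(1/\zeta),
\]
where the contour is a large circle. For $f_D$ with $k$ letters and $f_I$ with
$k-n$ letters the weights are
\[
W_D(\zeta)=e^{t\zeta}\zeta^{k-n}(\zeta-1)^{-k},\qquad
W_I(\zeta)=e^{t\zeta}(\zeta+1)^{k-n}\zeta^{-k},
\]
so $W_D(\zeta+1)=e^t\,W_I(\zeta)$. Translating the weight does not change a
Hankel determinant, because the change of basis from $\zeta^i$ to $(\zeta+1)^i$
is unitriangular. The two determinants therefore differ by the factor $e^{nt}$,
and Theorem 1 gives (\ref{kummer}).

\head{3}{III. Painlev\'e V}

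\subhead{1. Two rules}

For $t>0$ let
\[
\ip pq=\int_t^\infty p(x)\,q(x)\,\rho(x)\,dx,\qquad\rho(x)=x^ne^{-x}.
\]
Let $P_j(x)=x^j-b_jx^{j-1}+\cdots$ be the monic orthogonal polynomials, with
$b_0=0$, and let $h_j=\ip{P_j}{P_j}$. The $h_j$ and the coefficients of the
$P_j$ are rational functions of the moments, hence smooth in $t$. Row and column
operations give $H=h_0h_1\cdots h_{k-1}$. A prime will mean $d/dt$. We define
\[
\s=-t\,H'/H,
\]
so that (\ref{rep}) holds for $G_I$ by (\ref{GH}). We also set
\[
u_j=P_j(t)\sqrt{\rho(t)/h_j},\qquad u=u_k,\qquad v=u_{k-1},\qquad
a=\sqrt{h_k/h_{k-1}}.
\]

Let $p$ and $q$ be polynomials in $x$ whose coefficients depend smoothly on $t$.
Differentiating their inner product gives the first rule,
\begin{equation}
\ip pq'=\ip{\partial_tp}{q}+\ip{p}{\partial_tq}-\rho(t)\,p(t)\,q(t).
\label{diff}
\end{equation}
Integrating $\partial_x(x\,p\,q\,\rho)$ over $(t,\infty)$ gives the second,
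\begin{equation}
\ip{x\partial_xp}{q}+\ip{p}{x\partial_xq}+(n+1)\ip pq-\ip{xp}{q}
=-t\,\rho(t)\,p(t)\,q(t).\label{parts}
\end{equation}
We shall apply them to three pairs $p,q$. Note that $\partial_tP_j$ has degree
less than $j$, since $P_j$ is monic.

\subhead{2. The orthogonal polynomials}

First take $p=q=P_j$. Rule (\ref{diff}) gives $h_j'=-h_ju_j^2$, and hence
\begin{equation}
\s=t\sum_{j<k}u_j^2,\qquad(a^2)'=a^2(v^2-u^2).\label{norms}
\end{equation}
We have $\ip{x\partial_xP_j}{P_j}=jh_j$, and
$\ip{xP_j}{P_j}=(b_{j+1}-b_j)h_j$ because
$xP_j-P_{j+1}=(b_{j+1}-b_j)x^j+\cdots$. So rule (\ref{parts}) reads
$b_{j+1}-b_j=2j+n+1+tu_j^2$. Summing over $j<k$ we obtain
\[
b_k=k(k+n)+\s.
\]

Next take $p=P_k$ and $q=P_{k-1}$, for which
$\rho(t)p(t)q(t)=h_{k-1}\,auv$. Since $\partial_tP_k=-b_k'x^{k-1}+\cdots$ and
$b_k'=\s'$, rule (\ref{diff}) gives
\begin{equation}
auv=-\s'.\label{A}
\end{equation}
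In rule (\ref{parts}) the first term is $b_kh_{k-1}$, because
$x\partial_xP_k-kP_k=b_kx^{k-1}+\cdots$. The next two terms vanish, and
$\ip{xP_k}{P_{k-1}}=h_k$. Thus $b_k-a^2=-t\,auv=t\s'$, that is,
\begin{equation}
a^2=k(k+n)+\s-t\s'.\label{B}
\end{equation}
Differentiating this and using (\ref{norms}) we find
\begin{equation}
a^2(u^2-v^2)=t\s''.\label{C}
\end{equation}

\subhead{3. The kernel at the endpoint}

It remains to find $a^2(u^2+v^2)$. Let $p_j=P_j/\sqrt{h_j}$ be the orthonormal
polynomials, so that $u_j=\sqrt{\rho(t)}\,p_j(t)$, and put
\[
K(x)=\sum_{j<k}u_j\,p_j(x),\qquad F(x)=(x-t)\,K(x).
\]
The Christoffel-Darboux formula \cite[\S3.2]{szego} says that
\[
F=a\,(v\,p_k-u\,p_{k-1}).
\]
From these two expansions, with (\ref{norms}) and (\ref{A}), we read off
\[
\ip KK=\s/t,\qquad\ip FK=-auv=\s',\qquad\ip FF=a^2(u^2+v^2).
\]

Now apply rule (\ref{parts}) with $p=F$ and $q=K$. The right side is zero, since
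$F(t)=0$. The polynomial $x\partial_xK-(k-1)K$ has degree less than $k-1$ and so
is orthogonal to $F$. Therefore
\begin{align*}
\ip{F}{x\partial_xK}&=(k-1)\ip FK=(k-1)\s',\\
\ip{x\partial_xF}{K}&=\ip{xK}{K}+\ip{F}{x\partial_xK}
=(\s'+\s)+(k-1)\s',\\
\ip{xF}{K}&=\ip FF+t\ip FK=a^2(u^2+v^2)+t\s',
\end{align*}
where in the last two lines we used $xK=F+tK$. Substituting these, and
$(n+1)\ip FK=(n+1)\s'$, into (\ref{parts}) gives
\begin{equation}
a^2(u^2+v^2)=\s+(2k+n-t)\,\s'.\label{D}
\end{equation}

\subhead{4. The differential equation}

Multiply $(u^2-v^2)^2=(u^2+v^2)^2-4u^2v^2$ by $a^4$ and insert
(\ref{A})--(\ref{D}). The result is
\begin{equation}
(t\s'')^2=\bigl\{\s+(2k+n-t)\s'\bigr\}^2
-4(\s')^2\bigl\{k(k+n)+\s-t\s'\bigr\}.\label{ode}
\end{equation}
This is (\ref{pv}) with $\nu=n$. Indeed, if $L$ denotes the right side of
(\ref{D}), the right side of (\ref{pv}) is
\[
\{L-2(\s')^2\}^2-4(\s')^2(\s'-k)(\s'-k-n)
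=L^2-4(\s')^2\{L-(2k+n)\s'+k(k+n)\}.
\]

\subhead{5. The boundary condition}

Every word of length $N\le n$ has $\ell^I_N\le n$. The words of length $n+1$ with
$\ell^I_{n+1}>n$ are the $\binom{n+k}{n+1}$ weakly increasing ones. Hence
\[
e^{-kt}G_I(n;k,kt)=1-\binom{n+k}{n+1}\frac{t^{n+1}}{(n+1)!}+O(t^{n+2}).
\]
It follows that $\s$ is analytic at $0$ and satisfies (\ref{bc}).

For uniqueness, write (\ref{ode}) as
\[
(t\s'')^2-n^2(\s')^2=(\s-t\s')\bigl\{\s-t\s'+2(2k+n)\s'-4(\s')^2\bigr\}.
\]
Suppose two analytic solutions satisfying (\ref{bc}) differ by
$\delta t^m+O(t^{m+1})$, where $\delta\ne0$ and $m>n+1$. Their right sides then
differ by $O(t^{m+n})$, while their left sides differ by
\[
2n(n+1)\,m\,(m-n-1)\,\gamma\,\delta\;t^{m+n-1}+O(t^{m+n}).
\]
This is impossible, so Theorem 2 holds for $G_I$.

For $G_D$ with $k\le n$ we have $\gamma=0$ and $\s=0$, which satisfies
(\ref{pv}). For $k>n$, formula (\ref{kummer}) says that $\s$ is the function just
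found, with $k$ replaced by $k-n$. This replacement turns (\ref{pv}) with
$\nu=n$ into (\ref{pv}) with $\nu=-n$, and the first value of $\gamma$ in
(\ref{bc}) into the second. The proof of Theorem 2 is complete.

\head{4}{IV. The limiting distribution}

When $k=1$ both sides in Theorem 4 are the distribution function of the constant
$0$, so assume $k\ge2$. Let $M=N+k(k-1)/2$, and let $Y=(Y_1,\dots,Y_k)$ be
multinomial with $M$ trials and equal probabilities.

The map $\la\mapsto l$ is a bijection from the partitions of $N$ with at most $k$
rows to the strictly decreasing $k$-tuples of nonnegative integers with sum $M$.
By (\ref{wf}), the probability that a random word has shape $\la$ is
$\Delta(l)^2\,\Prob(Y=l)$ times a factor independent of $\la$. This expression is
symmetric in the $l_i$ and vanishes when two of them coincide. Also
$\ell^I_N=l_1-k+1$. So if we put $X_i=(Y_i-M/k)/\sqrt{2N/k}$, then
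\begin{equation}
\Prob\left(\frac{\ell^I_N-N/k}{\sqrt{2N/k}}\le s\right)
=\frac{\mathrm{E}\bigl[\Delta(X)^2;\ \max X_i\le s_N\bigr]}
{\mathrm{E}\bigl[\Delta(X)^2\bigr]},\qquad
s_N=s+\frac{k-1}{2\sqrt{2N/k}}.\label{ratio}
\end{equation}

By the central limit theorem, $X$ converges in law to the centered Gaussian
vector with covariances $\frac12(\delta_{ij}-1/k)$. This vector lies in $\Z$,
where its density is proportional to $e^{-\sum x_j^2}$, and it gives probability
zero to the set $\max x_j=s$. Each $Y_i$ is binomial, so every moment of $X_i$ is
bounded in $N$, and $\Delta(X)^2$ is uniformly integrable. We may therefore pass
to the limit in the numerator and denominator of (\ref{ratio}), which proves
Theorem 4.

\end{document}
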